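\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Partial coverings by convex sets\\ and a sharp Gaussian Kadets inequality:\\ a transport approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kadets, convex sets whose inradii add up to $r<1$ cannot cover the unit ball. We ask how much they can cover. For the Gaussian measure we give the exact answer in every dimension: their union has at most the measure of one central plank of half-width $r$. For the volume in the unit ball, we show that they leave uncovered at least $1/\pi$ times what this plank leaves, whatever the dimension, and that the plank is optimal in dimensions at most three. The proof reduces any family of convex sets to a single set, by means of a fixed point for Wasserstein barycenters. This reduction applies to log-concave densities on arbitrary convex bodies.

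\medskip
\noindent\textbf{Keywords:} plank problem, inradius, Gaussian measure, partial covering, optimal transport.

\noindent\textbf{MSC 2020:} 52A40; 52C17; 60E15; 49Q22.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper bounds the measure of a union of convex sets in terms of the sum of their inradii. The sets may be unbounded, they need not be symmetric, and nothing is assumed about their positions.

\subsection{Overview}

Let $B$ be the closed unit ball of $\R^d$, let $\gamma_d$ be the standard Gaussian measure, and write $|A|$ for Lebesgue measure. The \emph{inradius} $r(K)$ of a convex set $K$ is the supremum of the radii of the balls contained in $K$, with $r(\emptyset)=0$. A \emph{plank} is the region between two parallel hyperplanes; its inradius is its half-width. We set
\[
S_t=\{x\in\R^d:\ |x_1|\le t\}.
\]

Bang's solution \cite{Bang} of Tarski's problem shows that planks covering $B$ have total half-width at least $1$. This fact has been extended in two directions.

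\begin{thm}\label{t:known}
{\rm (A) (Kadets \cite{Kadets})} If closed convex sets $K_1,\dots,K_n$ cover $B$, then $\sum_i r(K_i)\ge1$.

\smallskip\noindent
{\rm (B) (Bakaev and Polyanskii \cite{BP})} Planks of total half-width $r$ cover at most the volume $|B\cap S_r|$ of $B$.
\end{thm}

The planar case of Part (A) is due to Ohmann \cite{Ohmann} and A.~Bezdek \cite{ABezdek}. Versions for spherical space and for partitions are given in \cite{BS,AK}. Part (B) solves the partial covering problem of K.~Bezdek; see \cite{KBezdek}, where dimensions two and three are treated.

The two parts lead to the partial covering problem for convex sets: \emph{among all families of convex sets whose inradii add up to $r$, does the single plank $S_r$ cover the largest measure?} A positive answer for the ball would contain both (A) and (B). We cannot point to a printed statement of the question in this combined form.

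Our main result, Theorem \ref{t:main}, answers it for the Gaussian measure:
\begin{equation}\label{e:intro}
\gamma_d\Big(\bigcup_i K_i\Big)\ \le\ \gamma_d(S_r),\qquad r=\sum_i r(K_i).
\end{equation}
For the ball, it determines the least uncovered volume up to a factor $\pi$, uniformly in $d$ and $r$, and exactly for $d\le3$. Here is how this relates to Theorem \ref{t:known}, which our proofs do not use.

\begin{itemize}
\item[--] For planks, \eqref{e:intro} follows from Part (B), because $\gamma_d$ is a mixture of uniform laws on centered balls. A centrally symmetric convex body lies in a plank of the same inradius, so the new content concerns sets without symmetry.
\item[--] Part (A) follows from either of our two estimates; see Example \ref{x:kadets}.
\item[--] Inequality \eqref{e:intro} is sharp for every prescribed list of inradii, since adjacent parallel planks can fill $S_r$.
\end{itemize}

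The arguments available for planks meet two obstacles.

\begin{itemize}
\item[(a)] Enclosing each set in a plank is too costly. A regular simplex of inradius $r$ has minimal width of order $r\sqrt d$.
\item[(b)] The proofs of Bang and Kadets find an uncovered point among finitely many translates of a given point. For a triangle in the plane, the selected points avoid the triangle together with three infinite half-strips. This is harmless if one point is wanted, but it wastes volume.
\end{itemize}

We therefore replace translations by optimal transport. Each set $K_i$ is assigned its own copy of the reference measure, with one hole in it. A fixed point theorem places the holes so that the Wasserstein barycenter of the copies avoids every $K_i$. The holes need not be convex, but they retain one linear inequality from $K_i$, and this is enough to bound their measure.

\begin{rmk}
For the ball in dimension $d\ge4$ we fall short of the exact answer. We expect that the factor $\pi$ can be removed, but we do not prove this.
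\end{rmk}

\subsection{Plan}

Section 2 collects the facts that we need about inradii and optimal couplings. Section 3 estimates a single hole, proves the reduction to one hole, and deduces the main theorem. Section 4 gives applications. A one-dimensional Gaussian inequality is proved in the Appendix.

\section{Elements of convexity and optimal transport}

\subsection{Inradius and balanced directions}

A \emph{balanced system} is a finite family of unit vectors $u_j$ with weights $\theta_j>0$ such that
\[
\sum_j\theta_j=1,\qquad \sum_j\theta_ju_j=0 .
\]
We write $h_K(u)=\max_{y\in K}\ip{y}{u}$. The following description of the inradius is classical, and it also underlies \cite{Kadets}.

\begin{lemma}\label{l:balanced}
Let $K$ be a nonempty compact convex set. There is a balanced system with $\sum_j\theta_jh_K(u_j)=r(K)$. Moreover, $r(K+\eta B)=r(K)+\eta$ for every $\eta>0$.
\end{lemma}

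\begin{proof}
Put $p(c)=\min_{|u|=1}\big(h_K(u)-\ip cu\big)$. For $s\ge0$, we have $c+sB\subset K$ if and only if $p(c)\ge s$. Hence $r(K)=\max p$. Passing from $K$ to $K+\eta B$ adds $\eta$ to $p$, which proves the second assertion.

Let $c$ maximize $p$, and let $U$ be the compact set of unit vectors attaining the minimum in $p(c)$. If $0\notin\operatorname{conv}U$, there is $v$ with $\ip vu<0$ on $U$. By compactness, $p(c+sv)>p(c)$ for small $s>0$, a contradiction. So $U$ contains a balanced system, and it suffices to average the relations $h_K(u_j)=r(K)+\ip c{u_j}$.
\end{proof}

\subsection{Optimal couplings of several measures}

Let $D\subset\R^d$ be a compact convex set with nonempty interior, and put $L=\max_{x\in D}|x|$. Let $\mu$ be the measure on $D$ with a continuous, positive, log-concave density $f$. Fix $\lambda_1,\dots,\lambda_n>0$ with sum $1$. For $(x_1,\dots,x_n)\in D^n$, write
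\[
b=\sum_i\lambda_ix_i\in D,\qquad z_i=b-\lambda_ix_i .
\]
A coupling of probability measures $\nu_1,\dots,\nu_n$ on $D$ is \emph{optimal} if it maximizes the integral of $|b|^2$. Optimal couplings exist by compactness. They were studied by Gangbo and \'Swi\c ech \cite{GS}, and the law of $b$ is the Wasserstein barycenter of Agueh and Carlier \cite{AC}.

We use one standard fact about two marginals \cite[Chapter 2]{Villani}. If a compactly supported law of $(x,z)$ maximizes the mean of $\ip xz$ among laws with the same marginals, then its support lies in the graph of the subdifferential of a convex function $\psi$. Rockafellar's construction gives $\psi$ as a supremum of affine functions whose slopes belong to the support of $z$.

The next lemma is essentially contained in \cite{GS,AC}, and the argument for Point 2 goes back to McCann \cite{McCann}. We prove it in the form that we need.

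\begin{lemma}\label{l:ot}
Let $\nu_1,\dots,\nu_n$ be absolutely continuous probability measures on $D$, and let $\Pi$ be an optimal coupling.
\begin{enumerate}
\item For each $i$ there is an $L$-Lipschitz convex function $\psi_i$ on $\R^d$ such that $z_i=\nabla\psi_i(x_i)$, $\Pi$-a.e. Up to $\nu_i$-null sets, $\nabla\psi_i$ does not depend on the choice of $\Pi$.
\item If $\nu_i\le C\mu$ for all $i$, then the law $\nu$ of $b$ under $\Pi$ satisfies $\nu\le C\mu$.
\item A weak limit of optimal couplings, with possibly varying marginals, is optimal for its own marginals.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $|b|^2=\lambda_i^2|x_i|^2+|z_i|^2+2\lambda_i\ip{x_i}{z_i}$. Any other coupling of the laws of $x_i$ and $z_i$ extends to a coupling of $\nu_1,\dots,\nu_n$: draw $(x_k)_{k\ne i}$ from its conditional law given $z_i$ under $\Pi$. So the law of $(x_i,z_i)$ maximizes the mean of $\ip{x_i}{z_i}$. Since $|z_i|\le L$, there is an $L$-Lipschitz convex $\psi_i$ with $z_i\in\partial\psi_i(x_i)$ on the support of $\Pi$. It is differentiable $\nu_i$-a.e. The average of two optimal couplings is optimal, so the two are carried by a common graph. This gives uniqueness.

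2. The function $\Psi_i(x)=\lambda_i|x|^2/2+\psi_i(x)$ is strongly convex. Its Legendre transform therefore has a Lipschitz gradient $T_i$ on $\R^d$, whose derivative $DT_i$ is symmetric and positive semidefinite almost everywhere. On the support of $\Pi$ we have $b\in\partial\Psi_i(x_i)$, that is, $x_i=T_i(b)$.

Let $Y$ be the image of that support under $b$. It is compact, it carries $\nu$, and $\sum_i\lambda_iT_i(y)=y$ on $Y$. Hence $\sum_i\lambda_iDT_i=I$ almost everywhere on $Y$. For compact $E\subset Y$, the area formula gives
\[
\nu(E)\le\nu_i(T_i(E))\le C\int_E f(T_i(y))\det DT_i(y)\,dy .
\]
So $\nu$ has a density, bounded on $Y$ by $Cf(T_i)\det DT_i$ for each $i$. Take the weighted geometric mean of these bounds. Since $f$ is log-concave, and $\det$ is log-concave on positive semidefinite matrices,
\[
\frac{d\nu}{dy}\le C\prod_i f(T_i(y))^{\lambda_i}\prod_i\big(\det DT_i(y)\big)^{\lambda_i}\le Cf(y).
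\]

3. Let optimal couplings $\Pi^k$ converge to $\Pi^\infty$, with marginals $\nu_i^k\to\nu_i^\infty$. Choose couplings of $\nu_i^\infty$ and $\nu_i^k$ whose mean displacement tends to $0$. Gluing them to any competitor for $\Pi^\infty$ produces competitors for $\Pi^k$ whose values converge to the value of that competitor. Hence $\Pi^\infty$ is optimal.
\end{proof}

\section{Main results}

\subsection{Thin sets}

We first describe the holes that occur in the construction.

\begin{definition}\label{d:thin}
Let $t>0$. A bounded Borel set $A\subset\R^d$ is \emph{$t$-thin} if there are a balanced system $(u_j,\theta_j)$ and bounded Borel functions $H_j:A\to\R$ such that
\begin{enumerate}
\item[(T1)] $\sum_j\theta_jH_j(x)\le t$ for every $x\in A$;
\item[(T2)] $\ip{x'}{u_j}\le H_j(x)$ whenever $x,x'\in A$ and $x'-x\in\R u_j$.
\end{enumerate}
\end{definition}

Thus $H_j(x)$ bounds the height reached by $A$ on the line through $x$ in the direction $u_j$. A compact convex set of inradius $t$ is $t$-thin, with constant $H_j$. The point of the definition is that this property survives monotone perturbations.

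\begin{lemma}\label{l:thin}
Let $K$ be a compact convex set with $r(K)>0$, and let $\lambda>0$. Let $A$ be a bounded Borel set, and let $z:A\to\R^d$ be a bounded Borel map such that, for all $x,x'\in A$,
\[
\lambda x+z(x)\in K,\qquad \ip{z(x')-z(x)}{x'-x}\ge0 .
\]
Then $A$ is $t$-thin for $t=r(K)/\lambda$.
\end{lemma}

\begin{proof}
Take the balanced system of Lemma \ref{l:balanced} and put
\[
H_j(x)=\frac{h_K(u_j)-\ip{z(x)}{u_j}}{\lambda}.
\]
Then (T1) holds with equality. Also $\ip x{u_j}\le H_j(x)$ on $A$, because $\lambda x+z(x)\in K$. Let $x\in A$ and $x'=x+su_j\in A$. If $s\le0$, then $\ip{x'}{u_j}\le\ip x{u_j}\le H_j(x)$. If $s>0$, the monotonicity of $z$ gives $\ip{x'}{u_j}\le H_j(x')\le H_j(x)$.
\end{proof}

\begin{propo}\label{p:thin}
Let $A$ be $t$-thin.
\begin{description}
\item[(a)] One has $\gamma_d(A)\le\gamma_d(S_t)$.
\item[(b)] If $A\subset B$ and $t<1$, then $|B\setminus A|\ge\pi^{-1}|B\setminus S_t|$.
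\end{description}
\end{propo}

\begin{proof}
Fix $j$ and $v\in u_j^\perp$. Parametrize the line through $v$ by $x=v+su_j$, and let $E=\{s:\ v+su_j\in A\}$. If $E\neq\emptyset$, put $h=\sup E$. By (T2), $H_j\ge h$ on $E$.

\smallskip\noindent
[Proof of \textbf{(a)}] Let $\varphi$ be the standard normal density, $p=\gamma_d(S_t)$ and $\kappa=2t\varphi(t)/p$. Lemma \ref{l:app} in the Appendix, together with $H_j\ge h$, gives
\[
\int_E\big(t+s-\kappa(H_j-t)\big)\varphi(s)\,ds\le tp .
\]
This also holds when $E$ is empty. Integrating against the Gaussian measure on $u_j^\perp$, we get
\[
t\,\gamma_d(A)+\int_A\ip x{u_j}\,d\gamma_d-\kappa\int_A(H_j-t)\,d\gamma_d\le tp .
\]
Now average with the weights $\theta_j$. The second term vanishes because the system is balanced. The third term, with its sign, is nonnegative by (T1). Hence $\gamma_d(A)\le p$.

\smallskip\noindent
[Proof of \textbf{(b)}] Put $\rho=\sqrt{1-t^2}$. We use the classical weight of Archimedes,
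\[
w(x)=(\rho^2-|x|^2)^{-1/2}\ \text{ if }|x|<\rho,\qquad w(x)=0\ \text{ otherwise}.
\]
For $|v|<\rho$, set
\[
\ell=\sqrt{1-|v|^2},\qquad a=\sqrt{\ell^2-t^2},\qquad e=2\ell-|E| .
\]
Thus $E\subset[-\ell,\ell]$, and $e$ is the length of $B\setminus A$ on the line. On $(-a,a)$ we have $w=(a^2-s^2)^{-1/2}\ge1/a$, and the integral of $w$ along the line equals $\pi$. We claim that
\begin{equation}\label{e:line}
\int_E w\,(H_j-t)\,ds\ \ge\ 2(\ell-t)-\pi e .
\end{equation}
If $E$ is empty, then $e=2\ell$ and the claim is clear. Otherwise $\ell-e\le h\le\ell$, and the left-hand side is at least $(h-t)\int_Ew\,ds$. If $h\le t$, this is at least
\[
\pi(h-t)\ge\pi(\ell-t)-\pi e .
\]
If $h>t$, then $0<h-t\le\ell-t\le a$ and $|E\cap(-a,a)|\ge2a-e$, so it is at least
\[
(h-t)\frac{2a-e}{a}\ \ge\ 2(h-t)-e\ \ge\ 2(\ell-t)-3e .
\]
In both cases \eqref{e:line} follows.

The integral of $2(\ell-t)$ over $|v|<\rho$ equals $|B\setminus S_t|$. So \eqref{e:line} gives
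\[
\int_A w\,(H_j-t)\,dx\ \ge\ |B\setminus S_t|-\pi|B\setminus A| .
\]
By (T1), the $\theta$-average of the left-hand sides is at most $0$.
\end{proof}

\subsection{A general reduction}

Let $D$ and $\mu$ be as in Section 2.2, and define
\[
m(t)=\inf\{\mu(D\setminus A):\ A\subset D\text{ is $t$-thin}\}.
\]
The next statement says that a family of convex sets covers no more than one thin set can.

\begin{thm}\label{t:red}
Let $K_1,\dots,K_n$ be closed convex sets with $\sum_ir(K_i)<t$. Then
\[
\mu\Big(D\setminus\bigcup_iK_i\Big)\ge m(t).
\]
\end{thm}

\begin{proof}
We may assume $m:=m(t)>0$. Replacing $K_i$ by $K_i\cap D$ and discarding empty sets, we may also assume that $n\ge 1$ and that all $K_i$ are nonempty and compact. Put
\[
\eta=\frac1n\Big(t-\sum_ir(K_i)\Big),\qquad \lambda_i=\frac{r(K_i)+\eta}{t},\qquad K_i'=K_i+\eta B .
\]
Then $\sum_i\lambda_i=1$, and $r(K_i')/\lambda_i=t$ by Lemma \ref{l:balanced}. The continuous function
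\[
\chi_i(y)=\min\{1,\operatorname{dist}(y,K_i)/\eta\}
\]
equals $0$ on $K_i$ and $1$ outside $K_i'$. Fix $\varepsilon\in(0,1)$.

\medskip\noindent
\underline{Step 1: a map on densities.} Consider
\[
\mathcal G=\{g=(g_1,\dots,g_n)\in L^2(\mu)^n:\ \varepsilon\le g_i\le1\text{ for all }i\}.
\]
This set is convex, and it is compact and metrizable in the weak topology. To $g\in\mathcal G$ we associate the probability measures
\[
\nu_i^g=\frac{g_i\,\mu}{\int g_i\,d\mu},
\]
and the functions $\psi_i^g$ given by Lemma \ref{l:ot} for the weights $\lambda_i$. Each $\nu_i^g$ is equivalent to $\mu$, so $\nabla\psi_i^g$ is determined $\mu$-a.e. We can thus define $F:\mathcal G\to\mathcal G$ by
\[
F(g)_i(x)=\varepsilon+(1-\varepsilon)\,\chi_i\big(\lambda_ix+\nabla\psi_i^g(x)\big).
\]

\medskip\noindent
\underline{Step 2: $F$ has a fixed point.} Let $g^k\to g$ weakly, so that $\nu_i^{g^k}\to\nu_i^g$ weakly. Let $\Pi^k$ be corresponding optimal couplings, and normalize $\psi_i^{g^k}(0)=0$. Every subsequence has a further subsequence along which $\Pi^k\to\Pi$ weakly and, by Arzel\`a--Ascoli, $\psi_i^{g^k}\to\psi_i$ locally uniformly for each $i$. By convexity, $\nabla\psi_i^{g^k}\to\nabla\psi_i$ almost everywhere.

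For continuous $q$, the functions $q(x,\nabla\psi_i^{g^k}(x))$ therefore converge strongly in $L^2(\mu)$. Pairing them with $g_i^k$ yields
\[
\int q(x_i,z_i)\,d\Pi=\lim_k\int q\big(x,\nabla\psi_i^{g^k}(x)\big)\,d\nu_i^{g^k}
=\int q\big(x,\nabla\psi_i(x)\big)\,d\nu_i^g .
\]
So $z_i=\nabla\psi_i(x_i)$, $\Pi$-a.e. The coupling $\Pi$ is optimal by Point 3 of Lemma \ref{l:ot}, and Point 1 then gives $\nabla\psi_i=\nabla\psi_i^g$, $\mu$-a.e. It follows that $F(g^k)\to F(g)$ in $L^2(\mu)^n$ along the subsequence, and hence along the whole sequence.

In particular, $F$ is weakly continuous. By the Schauder--Tychonoff theorem, there is $g\in\mathcal G$ with $F(g)=g$.

\medskip\noindent
\underline{Step 3: conclusion.} For this $g$, write $y_i(x)=\lambda_ix+\nabla\psi_i^g(x)$. Let $A_i$ be the set of those $x\in D$ at which $\psi_i^g$ is differentiable and $y_i(x)\in K_i'$. The gradient of a convex function is monotone, so $A_i$ is $t$-thin by Lemma \ref{l:thin}. Since $g_i=1$ almost everywhere on $D\setminus A_i$, we have $\int g_i\,d\mu\ge m$. Thus $\nu_i^g\le\mu/m$.

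Let $\nu$ be the law of $b$ under an optimal coupling of the $\nu_i^g$. Point 2 of Lemma \ref{l:ot} gives $\nu\le\mu/m$. On the other hand, $\nu$ is the image of $\nu_i^g$ under $y_i$, and $g_i=\varepsilon$ almost everywhere on $\{y_i\in K_i\}$. Hence $\nu(K_i)\le\varepsilon\mu(D)/m$. Since $\nu(D)=1$,
\[
1-\frac{n\varepsilon\mu(D)}m\ \le\ \nu\Big(D\setminus\bigcup_iK_i\Big)\ \le\ \frac1m\,\mu\Big(D\setminus\bigcup_iK_i\Big).
\]
Let $\varepsilon\to0$.
\end{proof}

\subsection{The covering inequalities}

\begin{thm}\label{t:main}
Let $(K_i)$ be a finite or countable family of closed convex subsets of $\R^d$, with $r=\sum_ir(K_i)<\infty$. Write $U=\bigcup_iK_i$.
\begin{description}
\item[(i)] In every dimension, $\gamma_d(U)\le\gamma_d(S_r)$.
\item[(ii)] In every dimension, $|B\setminus U|\ge\pi^{-1}|B\setminus S_r|$.
\item[(iii)] If $d\le3$, then $|B\setminus U|\ge|B\setminus S_r|$.
\end{description}
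Equality holds in \textbf{(i)} and \textbf{(iii)} for adjacent parallel planks that fill $S_r$.
\end{thm}

\begin{proof}
By monotone convergence, it is enough to treat finite families.

\smallskip\noindent
[Proof of \textbf{(i)}] Let $t>r$, and let $\mu$ be the restriction of $\gamma_d$ to $D=RB$. Proposition \ref{p:thin}(a) gives $m(t)\ge\gamma_d(D)-\gamma_d(S_t)$. By Theorem \ref{t:red}, $\gamma_d(U\cap D)\le\gamma_d(S_t)$. Let $R\to\infty$ and $t\downarrow r$.

\smallskip\noindent
[Proof of \textbf{(ii)}] There is nothing to prove if $r\ge1$. Otherwise take $t\in(r,1)$, and let $\mu$ be Lebesgue measure on $D=B$. Combine Proposition \ref{p:thin}(b) with Theorem \ref{t:red}, and let $t\downarrow r$.

\smallskip\noindent
[Proof of \textbf{(iii)}] The case $d=1$ is clear. For $d=3$ we decompose the ball into spheres, as one does for planks (see \cite{KBezdek}). We may assume that the $K_i$ are nonempty subsets of $B$. Let $\sigma$ be the uniform probability on the centered sphere of radius $\rho\le1$. By Archimedes' theorem, $\ip xu$ is uniform on $[-\rho,\rho]$ under $\sigma$, for every unit vector $u$.

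For $K=K_i$, take the balanced system of Lemma \ref{l:balanced}, and put $\delta_j(x)=h_K(u_j)-\ip x{u_j}$. Then $\delta_j\ge0$ on $K$, and $\sigma\{0\le\delta_j\le s\}\le s/(2\rho)$. Hence
\[
\int_K\delta_j\,d\sigma\ \ge\ \int_0^\infty\Big(\sigma(K)-\frac s{2\rho}\Big)_+ds=\rho\,\sigma(K)^2 .
\]
Since $\sum_j\theta_j\delta_j=r(K)$, averaging gives $\sigma(K)\le r(K)/\rho$. Therefore
\[
\sigma(U)\le\min\{1,r/\rho\}=\sigma(S_r).
\]
So the measure of $U$ is at most that of $S_r$, for every finite measure on the three-dimensional ball with a radial density. This includes volume.

For $d=2$, apply the last statement to the sets $K_i\times\R$, which have the same inradii as the $K_i$. Use the density $(1-|x|^2)^{-1/2}$, whose projection to the plane is $\pi$ times Lebesgue measure on the disc.
\end{proof}

\begin{rmk}
Point \textbf{(i)} holds for every dilate of $\gamma_d$, by scaling. It therefore holds for every mixture of such dilates, for instance for the spherical Student and stable laws.
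\end{rmk}

\section{Examples: convex functionals and coverings}

Theorem \ref{t:main} bounds from below the probability that several convex functionals of one Gaussian vector are large at the same time.

\begin{coro}\label{c:conv}
Let $X$ be a standard Gaussian vector in $\R^d$, and let $N\sim\mathcal N(0,1)$. Let $F_1,\dots,F_n:\R^d\to[0,\infty)$ be convex, with $|\nabla F_i|\ge1$ almost everywhere. Then, for all $r_1,\dots,r_n\ge0$,
\[
P\big(F_i(X)>r_i\text{ for all }i\big)\ \ge\ P\big(|N|>r_1+\dots+r_n\big).
\]
\end{coro}

\begin{proof}
By Theorem \ref{t:main}(i), it suffices to show that $K_i=\{F_i\le r_i\}$ has inradius at most $r_i$. Suppose that $c+RB\subset K_i$ with $R>0$. Choose $c'$ near $c$ such that $F_i$ is differentiable at $c'$ and $|\nabla F_i(c')|\ge1$. Let $u$ be the unit vector in the direction of this gradient, and put $s=R-|c-c'|$. Then
\[
r_i\ge F_i(c'+su)\ge F_i(c')+s\ge s .
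\]
Letting $c'\to c$ gives $R\le r_i$.
\end{proof}

\begin{ex}
Let $I_1,\dots,I_n$ be subsets of $\{1,\dots,d\}$, each with at least two elements. They may overlap in any way. Consider the standardized extreme deviates
\[
F_i(X)=\Big(1-\frac1{|I_i|}\Big)^{-1/2}\max_{k\in I_i}\Big(X_k-\frac1{|I_i|}\sum_{l\in I_i}X_l\Big).
\]
Each $F_i$ is nonnegative and is a maximum of linear forms of norm one, so Corollary \ref{c:conv} applies. Here the sublevel sets are cylinders over regular simplices. Enclosing them in planks would multiply $r_i$ by a factor of order $|I_i|^{1/2}$.
\end{ex}

\begin{ex}\label{x:kadets}
If $r<1$, Theorem \ref{t:main}(ii) shows that the uncovered part of $B$ has positive volume. This is Kadets' theorem. It also follows from Point \textbf{(i)}. Indeed, if the $K_i$ cover $B$, then $P(|N|>rR)\le P(|X|>R)$ for every $R>0$, and letting $R\to\infty$ forces $r\ge1$.

More precisely, let $V_d(r)$ be the infimum of $|B\setminus\bigcup_iK_i|$ over all finite families of closed convex sets with total inradius at most $r<1$. Then, for every $d$,
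\[
\frac1\pi\,|B\setminus S_r|\ \le\ V_d(r)\ \le\ |B\setminus S_r| .
\]
\end{ex}

\section{Appendix}

\begin{lemma}\label{l:app}
Let $t>0$, $p=\int_{-t}^t\varphi(s)\,ds$ and $\kappa=2t\varphi(t)/p$. For every $h\in\R$ and every Borel set $E\subset(-\infty,h]$,
\[
\int_E\big(t+s-\kappa(h-t)\big)\varphi(s)\,ds\le tp .
\]
\end{lemma}

\begin{proof}
Note that $0<\kappa<1$. Put $a=-t+\kappa(h-t)$, so that the integrand is $(s-a)\varphi(s)$. Set
\[
\Delta=h-a=2t+(1-\kappa)(h-t),\qquad c=\frac{a+h}2=\frac{1+\kappa}2\,(h-t).
\]
If $\Delta\le0$, the integrand is nonpositive on $E$. On the interval of values of $h$ where $\Delta>0$, the integral is at most
\[
J(h)=\int_a^h(s-a)\varphi(s)\,ds .
\]
Differentiating, and substituting $s=h-\tau\Delta$, we find
\[
J'(h)=\Delta\varphi(h)-\kappa\int_a^h\varphi(s)\,ds=\Delta\varphi(h)\big(1-\kappa\,Q(h)\big),
\]
where
\[
Q(h)=\int_0^1\exp\Big(\tau\Delta c+\tfrac12\tau(1-\tau)\Delta^2\Big)d\tau .
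\]
At $h=t$ we have $a=-t$, so $J'(t)=0$ and $\kappa Q(t)=1$. If $h>t$, then $\Delta>2t$ and $c>0$, so $Q(h)>Q(t)$. If $h<t$, then $0<\Delta<2t$ and $c<0$, so $Q(h)<Q(t)$. Hence $J$ attains its maximum at $h=t$, where
\[
J(t)=\int_{-t}^t(s+t)\varphi(s)\,ds=tp .\qedhere
\]
\end{proof}

\end{document}
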